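# Uniformity of Weyl group mass formulas: a complete answer to Kedlaya's question

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every irreducible Weyl group $W$ and every prime $p$, we decide whether the mass of local Galois representations into $W$ in residue characteristic $p$ is a polynomial in $1/q$. We also find the exact mass for $D_n$ at $p=2$, for $F_4$ at $p=3$, and for $E_8$ at $p=5$. No machine computation is used.

## 1. Introduction

Let $K$ be a local field with residue field $\mathbb F_q$ of characteristic $p$. Put $t=1/q$ and $e=v_K(p)$. In equal characteristic, $e=\infty$ and $t^e=0$. For an irreducible Weyl group $W$ with reflection representation $V$, set

$$M(K,W)=\frac1{|W|}\sum_{\rho:G_K\to W}t^{a(\rho)},\qquad P_W(t)=\sum_{[w]}t^{\operatorname{codim}V^w}.$$

Here $a$ is the Artin conductor and $[w]$ runs over conjugacy classes. Call $W$ *uniform at $p$* if one polynomial in $t$ gives $M(K,W)$ for all $K$ of residue characteristic $p$. Kedlaya [Ke, Question 7.1] asked at which primes $W$ is uniform.

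**Previous results.** The equality $M(K,W)=P_W(t)$ was known:

- when $p\nmid|W|$ [Ke, §5];
- in type $A_n$ (Bhargava [Bh], using Serre [S1]);
- in type $B_n=C_n$ (Kedlaya's main theorem [Ke, Theorem 8.5]);
- for odd $p$ in types $G_2$ (Kedlaya) and $D_n$ (Gulotta, appendix to [Ke]).

Kedlaya showed that $G_2$ is not uniform at $2$. Gulotta found by computer that $M(\mathbb Q_2,D_4)\ne P_{D_4}(1/2)$. Later work treats other counting functions (Wood [Wo], Johnson [Jo]) and the wild McKay correspondence (Wood–Yasuda [WY]). To my knowledge, no further case of the question has been decided.

**Theorem 1.** *Consider the following pairs $(W,p)$.*

| $p$ | $W$ |
|---|---|
| $2$ | $D_n\ (n\ge4),\ G_2,\ F_4,\ E_6,\ E_7,\ E_8$ |
| $3$ | $F_4,\ E_6,\ E_7,\ E_8$ |
| $5$ | $E_8$ |

*(a) If $(W,p)$ is not listed, then $M(K,W)=P_W(t)$ for every $K$ of residue characteristic $p$.*

*(b) If $(W,p)$ is listed, there are two finite extensions of $\mathbb Q_p$ with the same residue field and different masses. In particular, $W$ is not uniform at $p$.*

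Part (a) is new for $(E_6,5)$, $(E_7,5)$, $(E_7,7)$ and $(E_8,7)$. Part (b) is new except for $(G_2,2)$.

To state the exact formulas, put

$$\beta_k=1-t^{k(k-1)/2}(1+t^k)\frac{1-t}{1-t^{k^2+1}},$$

$$x_r=(1-t)\sum_{i=1}^{p-1}t^{ri-1}\sum_{0\le j<e}t^{(rp-1)j}+t^{(rp-1)e}.$$

**Theorem 2.** *The following hold for every local field, of mixed or equal characteristic.*

*(a) If $p=2$ and $n\ge4$, then, with $P_{B_0}=1$,*

$$M(K,D_n)=P_{D_n}(t)-\sum_{2\le k\le\sqrt n}(-1)^k\,t^{k^2}\beta_k\,\bigl(1-t^{(k^2+1)e}\bigr)P_{B_{n-k^2}}(t).$$

*(b) If $(W,p)$ is $(F_4,3)$ or $(E_8,5)$, then $M(K,W)=P_W(t)-t^{2p-2}(1-x_2)$.*

For example, $M(\mathbb Q_2,D_4)=1611/512$, whereas $P_{D_4}(1/2)=51/16$. This agrees with Gulotta's computation: his printed values $1611/1024$ and $51/32$ correspond to dividing by $|W(B_4)|$ in place of $|W(D_4)|$.

## 2. Preliminaries

We use local class field theory, local duality, and the ramification theory of [S2]. Write $G^u$ for the upper ramification groups, $I$ for inertia, and $P_\rho$ for the image of wild inertia under $\rho$. Then

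$$a(\rho)=\operatorname{codim}V^{\rho(I)}+\operatorname{Sw}\rho,\qquad \operatorname{Sw}\rho=\int_0^\infty\operatorname{codim}V^{\rho(G^u)}\,du .$$

Call $\rho$ *totally wild* if $V^{P_\rho}=0$.

Tame homomorphisms to a finite group correspond to pairs $(s,h)$ with $s$ of order prime to $p$ and $hsh^{-1}=s^q$. We use this to identify them for fields with the same $q$. A *constant* is a quantity that depends on $K$ only through $q$.

### 2.1. Twisted masses

Let $H\lhd\Gamma$ be finite groups acting on $V$, and let $\phi:G_K\to\Gamma/H$. Summing over the lifts $\rho$ of $\phi$, put

$$M(H,\phi)=\frac1{|H|}\sum t^{a(\rho)},\qquad S(H,\phi)=\frac1{|H|}\sum t^{\operatorname{Sw}\rho}.$$

Let $m(H,\phi)$ be the part of $S(H,\phi)$ coming from totally wild lifts. We omit $\phi$ if it is trivial. A root system $R$ in place of $H$ means $H=W(R)$ and $\Gamma=\operatorname{Aut}R$.

We often use orbit counting: weighting each $\rho$ by its number of fixed points on $\Gamma/\Gamma'$ turns a mass for $\Gamma$ into the corresponding mass for $\Gamma'$.

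Suppose the orbits of $\phi$ on the components of $R$ have representatives $R_i$ with stabilizers $G_{L_i}$. Shapiro's lemma (cf. [Wo, §2]) and the conductor formula for induction give

$$m_K(R,\phi)=\prod_i t^{\operatorname{rk}(R_i)\operatorname{Sw}(L_i/K)}\,m_{L_i}(R_i,\phi_i),\tag{1}$$

and likewise for $S$. Here $\operatorname{Sw}(L/K)$ is the Swan conductor of the permutation representation.

Serre [S1] proved that a Haar-random Eisenstein polynomial of degree $n$ generates a given totally ramified extension $L$ with probability $t^{\operatorname{Sw}(L/K)}/|\operatorname{Aut}(L/K)|$. The group $\operatorname{Aut}A_{n-1}$ is generated by $S_n$ and $-1$, and a tame twist does not change Swan conductors. Hence, for tame $\phi$,

$$m(A_{n-1},\phi)=\begin{cases}1&n\text{ a power of }p,\\0&\text{otherwise.}\end{cases}\tag{2}$$

For an Eisenstein polynomial $X^p+\sum a_iX^i$, the Swan conductor is the minimum of $pe$ and the numbers $p\,v(a_i)+i-p$ for $0<i<p$. Averaging $t^{(r-1)\operatorname{Sw}}$ gives $x_r$. Thus $x_r$ is the totally wild mass of $S_p$ on $r$ copies of its reflection representation. The same holds for $\mathbb F_p\rtimes\mathbb F_p^\times$, because a totally wild image lies in a unique conjugate of this subgroup.

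### 2.2. Levels

Let $N$ be a tame $\mathbb F_p[G_K]$-module. The *level* of a class in $H^1(K,N)$ is the last upper jump of its restriction to wild inertia, or $0$ if that restriction is trivial. Write $H^1(K,N)_n$ for the classes of level at most $n$, and put $e^*=pe/(p-1)$.

Suppose $G_K$ acts through a group of order prime to $p$. The unit filtration of a splitting field gives these standard facts.

- The classes of level $0$ form a group of order $|H^0(N)|$.
- If $0<n<e^*$ is a rational $p$-adic unit, the graded piece at $n$ is an $\mathbb F_q$-space. Its dimension is the multiplicity in $N\otimes\overline{\mathbb F}_p$ of the tame inertia character attached to $n\bmod\mathbb Z$.
- The only other possible level is $e^*$.
- If $K$ is $p$-adic and contains $\mu_p$, the piece at $e^*$ has order $|H^0(N)|$. Under local duality, the annihilator of the classes of level $\le n$ consists of those of level $<e^*-n$.

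For an arbitrary tame $N$, restriction to a splitting field gives

$$|H^1(K,N)_n|\le C\,q^{(1-1/p)n\dim N},\tag{3}$$

where $C$ depends only on $q$ and $\dim N$.

### 2.3. An inclusion–exclusion identity

**Lemma 3.** *Let $\rho$ act on a symplectic space $\bar\Lambda$ over $\mathbb F_p$, or on a nondegenerate orthogonal space with $p$ odd. Suppose $P=P_\rho$ acts nontrivially. Then*

$$1=-\sum_U\mu_\rho(0,U),$$

*where $U$ runs over the nonzero stable totally isotropic subspaces of $\bar\Lambda^P$, and $\mu_\rho$ is the Möbius function of the lattice of submodules.*

*Proof.* The right side is the Euler characteristic of the poset of such $U$. The space $U_0=\bar\Lambda^P\cap(\bar\Lambda^P)^\perp$ is nonzero, since $P$ has a nonzero fixed vector in $(\bar\Lambda^P)^\perp$. The inclusions $U\subseteq U+U_0\supseteq U_0$ contract the poset, as in Quillen [Qu]. ∎

## 3. Reduction to flats, and proof of Theorem 1(a)

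A *flat* is an intersection $X$ of reflecting hyperplanes. Its pointwise stabilizer is the parabolic subgroup $W_X$, with root system $R_X=R\cap X^\perp$. The group $N_X=\operatorname{Stab}_W(X)/W_X$ acts faithfully on $X$.

If $\phi$ is tame, then $P_\rho\subseteq W$ for every lift $\rho$, so $V^{P_\rho}$ is a flat. Sorting the lifts by this flat gives

$$M(R,\phi)=\sum_X\frac{|W_X|}{|W|}\sum_\theta t^{\operatorname{codim}_VX^{\theta(I)}}\,m(R_X,\theta).\tag{4}$$

Here $\theta$ runs over the tame lifts of $\phi$ to $\operatorname{Stab}_{\operatorname{Aut}R}(X)/W_X$. Without the displayed power of $t$, the same formula computes $S(R,\phi)$.

Call $X$ *ordinary* if every component of $R_X$ has type $A_{p^i-1}$ for some $i$.

**Lemma 4.** *The ordinary flats contribute to $M(K,W)$ the sum of $t^{\operatorname{codim}V^w}$ over those classes $[w]$ whose $p$-part has an ordinary fixed space.*

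*Proof.* For ordinary $X$ we have $m(R_X,\theta)=1$, by (1) and (2). The orbit of $X$ therefore contributes $\sum t^{\operatorname{codim}X^s}$, summed over the $p'$-classes $[s]$ of $N_X$ with $s^q\sim s$.

The elements $u$ with $V^u=X$ are the Coxeter elements of $W_X$. They are $p$-elements, they form one $W_X$-class, and $C_{W_X}(u)$ is a $p$-group. So $C_W(u)\to N_X$ is surjective with $p$-group kernel, and it induces a bijection on $p'$-classes. These classes correspond to the classes of elements $w=us$ of $W$ with $p$-part $u$. Moreover $V^w=X^s$.

Finally, $w\sim w^r$ for every $r$ prime to $|W|$. Take $r\equiv1$ modulo $|W|_p$ and $r\equiv q$ modulo $|W|_{p'}$. This shows that $s^q\sim s$ always holds. ∎

Let $p$ be odd. An irreducible Weyl group has a $p$-subgroup without fixed vectors only if $p$ divides the index of every proper parabolic subgroup. Types $B_n$ and $D_n$ have a parabolic subgroup of $2$-power index. In types $G_2,F_4,E_6,E_8$ there are indices $6,24,27,240$, and in $E_7$ there are indices $56$ and $576$. So the only non-ordinary flats fixed exactly by a $p$-subgroup have

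$$R_X\in\{G_2,F_4,E_6,E_8\}\ \ (p=3),\qquad R_X=E_8\ \ (p=5).\tag{5}$$

Lemma 4 now proves Theorem 1(a) for odd $p$, except for $(G_2,3)$. That pair, and types $A$ and $B$ at $p=2$, are the known results quoted in §1. ∎

## 4. Type $D_n$ at $p=2$

Let $L$ be a local field of residue characteristic $2$. Define the *depth* of $b\in L^\times$ to be $0$ if $v_L(b)$ is odd, and otherwise to be $\sup\{\lambda:b\in U_L^\lambda L^{\times2}\}$. A positive depth is an odd number below $2e_L$, or $2e_L$ (the unramified class), or $\infty$. Put

$$\Phi_L(b)=\frac12\sum_{\eta:L^\times\to\pm1}t_L^{a(\eta)}\eta(b),\qquad \Theta_L(b)=1+t_L-\Phi_L(b).$$

For $r\le e_L$, there are $2q_L^r$ such characters of conductor at most $2r$, and their conductors are even. All other characters have conductor $2e_L+1$. Orthogonality gives:

| depth $\lambda$ | $0$ | odd | $2e_L<\infty$ | $\infty$ |
|---|---|---|---|---|
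| $\Theta_L(b)$ | $1+t_L$ | $(1+t_L)t_L^{(\lambda+1)/2}$ | $2t_L^{e_L+1}$ | $0$ |

It also shows that $\Theta_L$ has mean $t_L^{r+1}$ on $U_L^{2r}$, for $0\le r\le e_L$.

**Lemma 5.** *Let $b\in K^\times$ have depth $\lambda<2e$. Let $L$ be generated by a random Eisenstein polynomial $f$ of even degree $n$. Then the depth of $b$ in $L$ is distributed like the depth of a random element of $U_L^{n\lambda}$. In particular, $\mathbb E\,\Theta_L(b)=t^{n\lambda/2+1}$.*

*Proof.* First let $\lambda$ be odd. Take $b=1+\varpi$ with $v(\varpi)=\lambda$, and put $r=n\lambda/2<e_L$. Fix $l>2r$. Let $Y=\sum_{i\ge r}[c_i]X^i$ have independent uniform Teichmüller coefficients, and put $g=Y^2+2Y-\varpi$. For a root $\pi_L$ of $f$, we claim that

$$\Pr_{f,Y}\bigl[v_L(g(\pi_L))\ge l\bigr]=t^{l-2r}.\tag{6}$$

Filter $\mathcal O_K[[X]]$ by giving $X$ weight $1$ and $\pi_K$ weight $n$. The graded ring is $\mathbb F_q[X,\Pi]$. The initial form of $g$ is $c_r^2X^{n\lambda}-u\Pi^\lambda$, with $u\ne0$. That of $f$ is proportional to $\Pi-aX^n$, with $a\neq0$. The event in (6) requires $c_r^2=ua^\lambda$, which has probability $t$.

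Assume this equality, and fix $Y$ and $a$. Since $\lambda$ is odd, $\Pi-aX^n$ is a simple factor of the initial form of $g$. Hensel's lemma and Weierstrass preparation give $g=f_0g_1$, where $f_0$ is Eisenstein with the same initial form as $f$, and $v_L(g_1(\pi_L))=2r-n$.

Now $f_0-f$ is uniformly distributed among polynomials of degree $<n$ and weight $>n$. Its weight equals $v_L(f_0(\pi_L))$. This is at least $n+l-2r$ with probability $t^{l-2r-1}$, which proves (6).

For fixed $L$, the element $(1+Y(\pi_L))^2$ is uniform in $A=(U_L^r)^2U_L^l/U_L^l$. This is the subgroup of $U_L^{2r}/U_L^l$ of elements of depth at least $l$, and its order depends only on $q,e_L,r,l$. So (6) says that

$$\Pr[b\in A]=|A|\big/|U_L^{2r}/U_L^l|,$$

as required.

For $\lambda=0$, take $b$ to be a uniformizer, $Y=\sum_{i\ge n/2}[c_i]X^i$ and $g=Y^2-b$. The same argument gives $\Pr[v_L(g(\pi_L))\ge n+l]=t^l$ for $l\geq1$. Conditional on $c_{n/2}\ne0$, this probability is $1/|U_L^0/U_L^l|$, and we conclude as before. ∎

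*Proof of Theorem 2(a).* Following Gulotta, we detect $W(D_n)\subset W(B_n)$ by Fourier analysis. Let $\sigma_\rho$ be the product-of-signs character of $\rho:G_K\to W(B_n)$, and put

$$\mathcal Z_b=\sum_{n\ge0}\frac{x^n}{2^nn!}\sum_\rho t^{a(\rho)}\sigma_\rho(b).$$

A transitive $\rho$ is induced from a character $\eta:L^\times\to\pm1$, and then $\sigma_\rho=\eta|_{K^\times}$. As in [Ke, §8], the exponential formula and Serre's theorem give

$$\log\mathcal Z_b=\sum_{f,n\ge1}\frac{(x^nt^{n-1})^f}{f}\,\mathbb E\,\Phi_L(b).$$

Here $L$ is a random totally ramified extension of degree $n$ of the unramified extension of degree $f$. By Kedlaya's theorem, $\mathcal Z_1=\sum P_{B_n}(t)x^n$.

For odd $n$, a depth $\lambda<2e$ becomes $n\lambda$ in $L$. For even $n$, Lemma 5 applies. We obtain the following values.

- If $\lambda=0$, then $\mathcal Z_b=\mathcal Z_\pi:=\prod_{n\ge1}(1-t^{2n-1}x^{2n})^{-1}$.
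- If $\lambda=2j+1$, put $y=t^jx$. Jacobi's triple product gives
$$\frac{\mathcal Z_b}{\mathcal Z_1}=\prod_{i\ge0}(1-y^{2i+1}t^{3i+1})(1-y^{2i+1}t^{3i+2})(1-y^{2i+2}t^{3i+3})=\sum_{k\in\mathbb Z}(-1)^ky^{k^2}t^{(3k^2-k)/2}.$$
- If $\lambda=2e$, then $b$ is a square in $L$ exactly when $f$ is even. With $y=t^{e+1}x$,
$$\frac{\mathcal Z_b}{\mathcal Z_1}=\prod_{n\ge1}\frac{1-y^n}{1+y^n}=\sum_{k\in\mathbb Z}(-1)^ky^{k^2}.$$

Among units, depth $2j+1$ has probability $(1-t)t^j$. Depths $2e$ and $\infty$ each have probability $t^e/2$.

Let $\phi_+$ be the trivial character and $\phi_-$ the unramified quadratic character. For $n\ge1$, the mass $M(D_n,\phi_\pm)$ is twice the mean over $K^\times/K^{\times2}$ of the coefficient of $x^n$ in $\phi_\pm(b)\mathcal Z_b$. It is therefore the coefficient of $x^n$ in

$$\mathcal Z_1\Bigl(1+\sum_{k\ge1}(-1)^k(tx)^{k^2}\bigl(1-\beta_k(1-t^{(k^2+1)e})\bigr)\Bigr)\pm\mathcal Z_\pi.\tag{7}$$

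In odd residue characteristic, the same calculation with the four square classes gives (7) with $e$ replaced by $0$. There, a uniformizer is a square in half of the $L$ with $n$ even. So (7) with $e=0$ and the plus sign generates $P_{D_n}(t)$. Subtract, and note that $\beta_1=0$. ∎

For $n\ge4$ and fixed $q$, the result is a nonconstant polynomial in $t^e$, because $\beta_2>0$. This proves Theorem 1(b) for $D_n$.

For $(G_2,2)$, Kedlaya's formula [Ke, proof of Proposition 9.3] reads $M=1+2t+2t^2+t^2x_2$. This also varies with $e$.

## 5. Fixed-point-free elements of order $p$

Let $(W,p,g)$ be $(F_4,3,1)$, $(E_8,5,1)$ or $(E_8,3,2)$, and let $\Lambda$ be the root lattice. We use the following facts [Sp, Re].

- The elements $\omega$ of order $p$ with $V^\omega=0$ form one conjugacy class.
- We have $C_W(\omega)\cong\langle\omega\rangle\times\mathrm{Sp}_{2g}(\mathbb F_p)$. The second factor acts naturally on $\Lambda/(1-\omega)\Lambda$, with the form $((1-\omega)^{-1}x,y)\bmod\mathbb Z$.
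- For $g=2$, the $\omega$-stable subsystems $A_2$ correspond to the $40$ lines of $\mathbb F_3^4$, compatibly with orthogonality.

An element conjugating $\omega$ to $\omega^a$ multiplies the form by $a$. So $N_W(\langle\omega\rangle)/\langle\omega\rangle=\mathrm{GSp}_{2g}(\mathbb F_p)$, acting on $\langle\omega\rangle$ through the multiplier. This extension splits, since it splits over a subgroup of index prime to $p$.

For $P_\rho=\langle\omega\rangle$, put

$$f(\rho)=\sum_Q(-1)^{g-r(Q)}\,\#(\mathrm{GSp}_{2g}/Q)^\rho,$$

where $Q$ runs over the standard parabolic subgroups and $r(Q)$ is the semisimple rank of a Levi factor.

**Lemma 6.** *Summing over all $\rho$ with $P_\rho$ conjugate to $\langle\omega\rangle$, we have $|W|^{-1}\sum f(\rho)t^{\operatorname{Sw}\rho}=x_{2g}$.*

*Proof.* Fix $\epsilon:G_K\to\mathbb F_p^\times$. A semisimple $s\in Q$ is conjugate in $Q$ to $s^q$. The multiplier is surjective on its centralizer, which contains a maximal torus.

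Hence the number of tame maps to $Q$ with multiplier $\epsilon$, divided by $|Q\cap\mathrm{Sp}_{2g}|$, is the number of semisimple classes of $Q$ with a prescribed multiplier. Counting characteristic polynomials in the Levi factor gives $p^{r(Q)}(p-1)^{g-r(Q)}$. The alternating sum of these numbers is $(p-(p-1))^g=1$.

The required lifts of a tame map are the wild cocycles in $\mathbb F_p(\epsilon)$. Summing over these and over $\epsilon$ gives the totally wild mass of $\mathbb F_p\rtimes\mathbb F_p^\times$, which is $x_{2g}$. ∎

*Proof of Theorem 2(b).* Let $R_0$ be $A_2+\tilde A_2\subset F_4$ or $2A_4\subset E_8$. Then $W(R_0)$ contains a Sylow subgroup $C_p^2$ of $W$, and $\operatorname{Stab}(R_0)/W(R_0)$ is cyclic of order $p-1$. By (1) and (2), $m(\operatorname{Stab}R_0)=p-1$.

A totally wild $P_\rho$ is either a Sylow subgroup or a conjugate of $\langle\omega\rangle$. In the first case, $\rho$ stabilizes exactly one conjugate of $R_0$, cut out by the two rational constituents of $V$. In the second case, the conjugates of $R_0$ whose Weyl group contains $\omega$ correspond to the Sylow subgroups containing $\omega$, hence to the lines of $\mathbb F_p^2$. So $\rho$ stabilizes $1-f(\rho)$ of them.

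Lemma 6 gives $m(W)=p-1+x_2$. On the other hand, exactly $p$ classes of $W$ have $p$-part conjugate to $\omega$, one for each semisimple class of $\mathrm{SL}_2(\mathbb F_p)$. Now apply Lemma 4 and (5). ∎

We have $x_2=c+(1-c)t^{(2p-1)e}$ for a constant $c<1$. This proves Theorem 1(b) for these two pairs.

**Lemma 7.** *For $p=3$, we have $m(E_8)=2m(E_6)+x_4+\text{constant}$.*

*Proof.* For totally wild $\rho$, put

$$f'(\rho)=1-\#\{\text{stable }A_2\}-\sum_{R_0}\bigl(1-\#\{\text{stable components of }R_0\}\bigr),$$

where $R_0$ runs over the stable subsystems $4A_2$ with $P_\rho\subseteq W(R_0)$.

The stabilizer of an $A_2$ is $W(A_2)\times W(E_6)\times\{\pm1\}$, which has totally wild mass $2m(E_6)$. The sum over $R_0$ has constant mass, by (1) and (2). If $P_\rho=\langle\omega\rangle$, then $f'=f$. By Lemma 6, it remains to show that $f'=0$ otherwise.

Place $P=P_\rho$ in the Sylow subgroup $(C_3\wr C_3)\times C_3$ of $W(E_6)\times W(A_2)$. If the rational constituents of $V$ have dimensions $6$ and $2$, there is one stable $A_2$ and no $R_0$. So $f'=0$.

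Otherwise $V$ is a sum of four rational planes and $P$ is elementary abelian. We claim that $P$ lies in some $W(4A_2)$. This is clear unless its image in $C_3\wr C_3$ contains an element $c$ outside the base. In that case the image lies in $\langle c,z\rangle$, where $z$ generates the center. Each $cz^i$ has type $2A_2$, so its fixed plane in $E_6$ is spanned by an $A_2$. These three orthogonal planes prove the claim.

It follows that an isotypic component of dimension $2$, $4$ or $6$ meets the root system in $A_2$, $2A_2$ or $E_6$ respectively. If all isotypic dimensions are at most $4$, then $R_0$ is unique and contains every stable $A_2$. So $f'=0$.

If the dimensions are $6$ and $2$, every $R_0$ contains the $A_2$ in the two-dimensional component. Every other stable $A_2$ lies in exactly one $R_0$. Again $f'=0$. ∎

## 6. Extraspecial groups

The remaining cases require counts of lifts to extraspecial groups by last ramification jump. Related untwisted counts in equal characteristic appear in [GS].

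Let $p\in\{2,3\}$ and let $F$ be a $p$-adic field. For $v>0$, put

$$\mathcal G_v=G_F/G_F^{v+},\qquad \mathcal B_v=(U_F^1/U_F^{>v})[p].$$

A unit $b$ has *level* $v_F(b-1)$. Let $\mathcal D_v$ be the image of the Bockstein map

$$\delta:\operatorname{Hom}(\mathcal G_v,\mathbb Q/\mathbb Z)\to H^2(\mathcal G_v,\mathbb F_p).$$

Class field theory identifies $\mathcal D_v$ with the dual of $\mathcal B_v$, by $(\delta\chi)(b)=\chi(b)$. For $p=2$ we have $\alpha\cup\alpha=\delta\alpha$.

**Lemma 8.** *Let $\alpha,\beta\in H^1(F,\mathbb F_p)$ have levels $n\ge n'$. If $v\ge n+n'/p$, then $\alpha\cup\beta\in\mathcal D_v$, and the following hold for $b\in\mathcal B_v$ of level $j$.*

*(a) If $pj>n+n'$, then $(\alpha\cup\beta)(b)=0$.*

*(b) If $pj=n+n'$, with $0<n'<n$ and $p\nmid n'$, then $(\alpha\cup\beta)(b)=\beta(c)$. Here $c$ is a unit of level $n'$ depending only on $\alpha$ and $b$.*

*(c) Suppose $p=2$ and $j=n=n'$ is odd. Choose $\varpi$ of valuation $n$, and write $\alpha(1+z\varpi)=\operatorname{Tr}(az)$ and $\beta(1+z\varpi)=\operatorname{Tr}(a'z)$. Then $(\alpha\cup\beta)(1+z\varpi)=\operatorname{Tr}(aa'z^2)$.*

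*Conversely:*

*(d) Suppose every nontrivial linear combination of $\alpha,\beta$ has level $n>0$. If $v\ge n$ and $\alpha\cup\beta\in\mathcal D_v$, then $v\ge n+n/p$.*

*Proof.* The case $n=0$ is trivial. Otherwise, let $L/F$ be the cyclic extension cut out by $\alpha$, with generator $s$.

Modulo $F^\times$, an element $y\in L^\times$ is trivial, or has valuation prime to $p$, or is a unit of level $i$ prime to $p$. In the last two cases, $y^{s-1}$ has level $n$ and $n+i$ respectively. Also $N(U_L^{>n'})\subseteq U_F^{>n'}$. So there is a finite-order character $\eta$ of $L^\times$, trivial on $U_L^{>n+n'}$, such that

$$\eta(y^{s-1})=\beta(Ny).$$

Since $\psi_{L/F}(v)=n+p(v-n)\ge n+n'$, the representation $\operatorname{Ind}\eta$ factors through $\mathcal G_v$. It lifts the projective representation $(\alpha,\beta):G_F\to\mathbb F_p^2\subset\mathrm{PGL}_p(\mathbb C)$.

The obstruction to lifting this projective representation to $\mathrm{SL}_p$ is $\pm\delta(\det\operatorname{Ind}\eta)$. It also equals $\pm\alpha\cup\beta$ for $p=3$, and $\alpha^2+\alpha\beta+\beta^2$ for $p=2$. The determinant is $\eta|_{F^\times}$, with $\alpha$ added when $p=2$. Therefore

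$$\alpha\cup\beta=\pm\delta(\eta|_{F^\times})\quad(p=3),\qquad \alpha\cup\beta=\delta(\eta|_{F^\times}+\beta)\quad(p=2).$$

Since $b$ has level $pj$ in $L$, this proves (a). For (b), write $b\equiv y^{s-1}$ with $y$ of level $n'$, and take $c=(Ny)^{\pm1}$.

For (c), the assertion does not depend on $\varpi$, so take $\varpi=(N\pi_L)^n$. Write $\pi_L^{s-1}\equiv1+\vartheta\pi_L^n$ and $y=1+x\pi_L^n$. By [S2, V §3], to leading order,

$$y^{s-1}\equiv1+x\vartheta\varpi,\qquad Ny\equiv1+(x^2+\vartheta x)\varpi.$$

Since $\alpha$ kills norms, $a=\vartheta^{-2}$. Thus $\eta(1+z\varpi)=\operatorname{Tr}(a'(az^2+z))$. Adding $\beta$ gives (c).

In (d), the projective representation lifts to a linear representation of $\mathcal G_v$. This lift is induced from some $\eta$ with $\eta(y^{s-1})=\beta(Ny)$. The character $\beta\circ N$ is nontrivial on $U_L^n$, so $\eta$ is nontrivial on $U_L^{2n}$. Hence $\psi_{L/F}(v)\ge2n$. ∎

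Now let $K$ be $p$-adic. Let $E$ be extraspecial with center $Z$, and put $\bar E=E/Z$. Let $E\rtimes T$ act on $V$, faithfully on $E$, with $p\nmid|T|$. We consider $\phi:G_K\to T$ in two situations.

- **(H3)** Here $p=3$, the group $E$ has order $27$ and exponent $3$, $\dim V=6$, and $\bar E$ is irreducible under $\phi$. The center $Z$ has no fixed vector in $V$.
- **(H2)** Here $p=2$, $q\equiv1\pmod3$, $E=Q_8\circ Q_8$ and $\dim V=4$. The group $T=C_3^2$ acts factorwise, and $\phi=(\psi_1,\psi_2)$ with $\psi_1\ne\psi_2^{\pm1}$. Thus $\bar E=Y_1\oplus Y_2$ is a sum of two anisotropic planes with no common constituent.

In both situations, every nontrivial $\rho(G^u)$ with $u>0$ contains $Z$. Indeed, no nonzero submodule of $\bar E$ lifts isomorphically to $E$. Let $N_v$ be $|E|^{-1}$ times the number of lifts trivial on $G^{v+}$. Then

$$S(E,\phi)=\int_0^\infty N_v\,d(-t^{v\dim V}).\tag{8}$$

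Let $F$ be the field cut out by $\phi$, and put $\Delta=\operatorname{Gal}(F/K)$. Normalize levels by the valuation of $K$. Put

$$\mathcal H=H^1(K,\bar E)=(H^1(F,\mathbb F_p)\otimes\bar E)^\Delta.$$

Let $\mathcal B\subseteq\mathcal B_v$ be the eigenspace on which $\Delta$ acts as it does on $Z$. The kernel and cokernel of $p$ on a finite abelian group have the same order, so

$$|\mathcal B|=|H^1(K,Z)_v|\big/|H^0(K,Z)|.\tag{9}$$

**Proposition 9.** *Put $\nu=pv/(p+1)$, and in (H2) assume $v<3e$. Then $N_v=\sum_{b\in\mathcal B}g(b)$, where for $b$ of level $j$:*

- *$g(b)=|\mathcal H_\nu/\mathcal H_0|$ if $b=1$ or $pj>2\nu$;*
- *otherwise, $g(b)=|\mathcal H_{<3j/2}/\mathcal H_0|$ in (H3), and $g(b)=q^{2j}$ in (H2).*

*Proof.* A class $\alpha\in\mathcal H_v$ lifts exactly when an obstruction $Q(\alpha)\in H^2(\mathcal G_v,Z)^\Delta$ vanishes. In (H3), this is the cup product of the two coordinates of $\alpha$. In (H2), it is the quadratic form of $\bar E$, evaluated by cup products.

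*Step 1: if $Q(\alpha)=0$, the level $n$ of $\alpha$ is at most $\nu$.* In (H3), this follows from irreducibility and Lemma 8(d).

In (H2), use the normalization of $F$ for this step, and suppose $v<3n/2$. We may increase $v$ until it is just below $3n/2$. The submodule $\alpha(G^n)$ has the form $A_1\oplus A_2$ with $A_i\subseteq Y_i$. By Lemma 8, the obstruction of the $i$-th component lies in $\mathcal D_v$ exactly when $A_i\ne Y_i$. So either both $A_i$ are proper or neither is.

Suppose both are proper. One $Y_i$ is irreducible, so $\alpha(G^n)$ is a nonsingular line. Choose coordinates so that only one of them, $\gamma$, has level $n$. Then $\gamma^2$ occurs in $Q(\alpha)$. Take $b$ of level $n$ with $\gamma(b)\ne0$. It lies in $\mathcal B_v$, because $\min(2n,n+e_F)\ge3n/2$. Lemma 8(a) gives $Q(\alpha)(b)=\gamma(b)\neq0$, a contradiction.

Suppose neither is proper. Then $n$ is odd and $n<2e_F$. Choose coordinates with $Q=\gamma_1\gamma_2+\gamma_3\gamma_4$, and pass to the quadratic extension cut out by $\gamma_3$. There $\gamma_1$ and $\gamma_2$ still have level $n$. Their cup product vanishes at $v'=n+2(v-n)\in[3n/2,2n)$. All units of level $n$ lie in $\mathcal B_{v'}$, so this contradicts Lemma 8(c).

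*Step 2: Fourier inversion.* For $\alpha\in\mathcal H_\nu$, the obstruction lies in $(\mathcal D_v\otimes Z)^\Delta$, which is dual to $\mathcal B$. Lifts of a given cocycle differ by cocycles in $Z$. By (9), we get $N_v=\sum_b g(b)$ with

$$g(b)=\frac1{|\mathcal H_0|}\sum_{\alpha\in\mathcal H_\nu}\zeta_p^{\,Q(\alpha)(b)}.$$

*Step 3: cancellation.* Every level occurring in $\mathcal H_\nu$ is less than $e^*$. Classes of level $<pj/2$ have $Q(\alpha)(b)=0$, by Lemma 8(a).

Let $\alpha$ have level $n>pj/2$, and put $n'=pj-n<n$. Then $n'>0$. Indeed, either $pj\ge e^*>n$, or $b^p$ has level $pj$, which forces $pj>v$. For $\alpha'\in\mathcal H_{n'}$, Lemma 8(a) gives

$$Q(\alpha+\alpha')(b)=Q(\alpha)(b)+\langle\alpha,\alpha'\rangle(b),$$

where the bracket is the cup product formed with the commutator pairing. By Lemma 8(b), the last term is a nonzero linear form on $H^1(F,\mathbb F_p)_{n'}\otimes\bar E$. It is $\Delta$-invariant, so it is nonzero on $\mathcal H_{n'}$. Hence the classes of level $n$ contribute $0$.

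*Step 4: the level $pj/2$.* In (H3) this level does not occur, since it is not a $3$-adic unit.

In (H2), $j$ is an integer, and we show that each $Y_i$ contributes a factor $q^j$. If $\psi_i$ is ramified, the positive levels are $\frac13,\frac53,\frac73,\frac{11}3,\dots$, each of dimension one. Exactly $j$ of them are less than $j$.

If $\psi_i$ is unramified, the positive levels are the odd integers, each of dimension two. This gives $q^j$ for even $j$. For odd $j$, the lower levels give $q^{j-1}$. By Lemma 8(c), level $j$ gives the Gauss sum of a quadratic plane over $\mathbb F_q$. This plane is hyperbolic, because $C_3$ preserves both isotropic lines of $Y_i\otimes\mathbb F_4$. Its Gauss sum is $q$. ∎

## 7. Types $E_6,E_7,E_8$ at $p=3$

Take $q=3^6$, so that $q-1=8\cdot7\cdot13$. Let $K$ range over the $3$-adic fields with this residue field that contain $\mu_3$. A function $f$ of $K$ has *slope* $d\in\mathbb Z$ if

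$$f(K)\equiv\text{constant}+d\,e\,(q-1)\pmod{13^2}.$$

For example, $x_r$ has slope $3-3r$. We will show that $m(E_6)$ has slope $-4$.

We have $W(E_6)\cong\mathrm{SO}_5(\mathbb F_3)$ [At]. The stabilizer of an isotropic line is $\operatorname{Stab}(3A_2)=W(3A_2).S_3$. The stabilizer of an isotropic plane is $E\rtimes\mathrm{GL}_2(\mathbb F_3)$. Here $E$ is extraspecial of order $27$ and exponent $3$, the quotient $\bar E$ is the standard module, and $Z$ is its determinant. Lemma 3 and (4) give

$$m(E_6)=\text{constant}+S(\operatorname{Stab}(3A_2))+\frac1{48}\sum_{\phi\text{ tame}}\bigl(1-\#\{\text{stable lines in }\bar E\}\bigr)S(E,\phi).\tag{10}$$

Since $S(A_2,\theta)=3$, formula (1) gives $S(\operatorname{Stab}(3A_2))=\text{constant}+3x_2$. This has slope $-9$.

Because $q\equiv1\pmod8$, every tame $\phi$ has abelian image. If the image contains an element of order $3$, its weight in (10) is zero. Otherwise it lies in a maximal torus. There are three nonsplit and six split maximal tori, so the last term of (10) equals

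$$\frac1{16}\sum_{\phi:G_K\to\mathbb F_9^\times}S(E,\phi)-\frac18\sum_{\phi:G_K\to(\mathbb F_3^\times)^2}S(E,\phi).\tag{11}$$

**Lemma 10.** *For $\phi$ in (11), put $a=|\bar E^{G_K}|-1$, $z=|Z^{G_K}|-1$, and $h(s)=\frac1{27}\sum_\rho s^{\operatorname{Sw}\rho}$, summed over lifts. Then*

$$h(1)=(1+a)q^{3e}+zq^{2e},\qquad h(s)\equiv1+as^{6e}+zs^{9e}\pmod{q-1}.$$

*Proof. Irreducible case.* Here $a=0$, and every $g(b)$ in Proposition 9 is a power of $q$. So $N_v\equiv|\mathcal B|$. By (9), this is congruent to $1$ for $v<e^*$ and to $1+z$ for $v\ge e^*$. As $6e^*=9e$, the congruence follows.

For large $v$, the group $\mathcal B$ has $q^e$ elements of level $>v-e$, each with $g=q^{2e}$. Its other $zq^e$ elements have level $e/2$. For these, $g=|\mathcal H_{<e^*/2}|=q^e$ by local duality. This gives $h(1)$.

*Split case.* Write $\bar E=\epsilon_1\oplus\epsilon_2$, so that $Z=\epsilon_1\epsilon_2$. The obstruction to lifting $(\alpha_1,\alpha_2)$ is $\alpha_1\cup\alpha_2$. It vanishes if $Z$ is nontrivial, and it is a perfect pairing if $Z$ is trivial. Together with $|H^1(\epsilon)|=q^e|H^0(\epsilon)|^2$, this gives $h(1)$.

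Let $Y\subset E$ be the preimage of $\epsilon_2$. The space $V$ is a sum of three $Y$-isotypic planes. A class $\alpha\in H^1(K,\epsilon_1)$ determines the Galois action on these planes, hence a cubic algebra $L_\alpha$. The lifts of $\alpha$ are the cocycles in the twist of $Y$, which is $\ker(\operatorname{Ind}_{L_\alpha}^KZ\to Z)$. Detecting the kernel of corestriction by duality gives

$$h(s)=\frac{|H^0(Z)|}{|H^0(\epsilon_1)|\,|H^1(Z)|}\sum_{\alpha\in H^1(\epsilon_1)}\ \sum_{b\in H^1(Z)}s^{2\operatorname{Sw}(L_\alpha/K)}\prod_{L}\Psi_L(b).$$

Here $L$ runs over the factors of $L_\alpha$, and

$$\Psi_L(b)=\frac1{|H^0(L,Z)|}\sum_{\eta\in H^1(L,Z)}s^{2f(L/K)\operatorname{level}(\eta)}\zeta_3^{\,\eta\cup b}.$$

By §2.2, $\Psi_L(b)$ depends on $b$ only through the level of $b|_L$ and whether it vanishes. The conductor formula for induction then shows that each summand is determined by the levels and the vanishing of $\alpha$, of $b$, and, when $\epsilon_1=Z$, of $b\pm\alpha$.

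Split the level filtration of each $H^1(K,\epsilon)$. Let $\mathbb F_q^\times$ act by scalars on the pieces of level strictly between $0$ and $e^*$, and trivially on the others. This action preserves the summands and is free away from its fixed points. Modulo $q-1$, we may therefore keep only the fixed $\alpha$ and $b$. The fixed subgroup is zero for $\epsilon\ne1$. For $\epsilon=1$, it is a plane containing the unramified line, and its other six elements have level $e^*$.

Put $y=s^{3e}$ and $d=[L:K]$, and let $b$ be fixed by the action. If $Z|_L$ is nontrivial, then $\Psi_L(b)\equiv1$. Otherwise $\Psi_L(b)$ is congruent to $1+2y^d$, $1-y^d$ or $0$, according as $b|_L$ is zero, nonzero unramified, or of top level.

If $\epsilon_1=\epsilon_2=1$, the zero, unramified and ramified $\alpha$ together give

$$9h\equiv(1+2y)^3+2(1-y)^3+6(1+2y^3)+6y^2\bigl(3(1+2y^3)+6(1-y^3)\bigr).$$

So $h\equiv1+8y^2+2y^3$.

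Otherwise we may assume $\epsilon_1\ne1$. Only $\alpha=0$ remains, and $L_0$ is the product of $K$ and the quadratic field of $\epsilon_1$. If $\epsilon_2=\epsilon_1$, then

$$3h\equiv(1+2y)(1+2y^2)+2(1-y)(1-y^2)=3+6y^3.$$

If $\epsilon_2=1$, then $h\equiv1+2y^2$. In the remaining case $h\equiv1$. All these values agree with the statement. ∎

We have $h(t)\equiv h(1)-(q-1)h'(1)\pmod{(q-1)^2}$. So $S(E,\phi)=h(t)$ has slope

$$3(1+a)+2z-(6a+9z)=3-3a-7z.$$

The two sums in (11) have $64$ and $16$ terms. With the weights of (11), the totals of $1$, $a$ and $z$ are respectively

$$4-2=2,\qquad \tfrac8{16}-\tfrac{8+6\cdot2}8=-2,\qquad \tfrac{16\cdot2}{16}-\tfrac{4\cdot2}8=1.$$

Thus (11) has slope $6+6-7=5$, and $m(E_6)$ has slope $-9+5=-4$.

For a flat of type $E_6$, the group $N_X$ is $\{\pm1\}$ in $E_7$ and $W(G_2)$ in $E_8$. Also $\operatorname{Aut}E_6=W(E_6)\times\{\pm1\}$, so twisting does not change $m(E_6)$. By (4), (5) and Lemma 7, the masses of $E_6,E_7,E_8$ are, up to constants,

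$$t^6m(E_6),\qquad t^6(1+t)\,m(E_6),\qquad t^6(1+t)^2m(E_6)+t^8\bigl(2m(E_6)+x_4\bigr).$$

Their slopes are $-4$, $-8$ and $-33$. None is divisible by $13$, so fields with $e=2$ and $e=4$ have different masses. This proves Theorem 1(b) for $p=3$. ∎

## 8. Types $F_4,E_6,E_7,E_8$ at $p=2$

Let $q$ be a power of $4$, and let $K$ range over the $2$-adic fields with residue field $\mathbb F_q$. Call a function $f$ of $K$ *admissible* if

$$f(K)=c_0+c_4t^{4e}+c_5t^{5e}+o(t^{5e})\qquad(e\to\infty)$$

for constants $c_i$, and write $[f]=c_5$. The symbol $O_q$ denotes an estimate with $q$ fixed. Plain $O$ refers to $q\to\infty$.

We will prove that each of the four masses is admissible, with $[M]=t^4+O(t^5)$. For large $q$, the mass is then not constant in $e$.

### 8.1. Triality twists

**Proposition 11.** *For tame $\phi:G_K\to\operatorname{Aut}(D_4)/W(D_4)=S_3$, the mass $m(D_4,\phi)$ is admissible. Its constants depend only on $q$, the order of $\phi$, and whether $\phi$ ramifies. Moreover $[m(D_4,\phi)]=\beta_2$ and $m(D_4,\phi)=O(q^3)$.*

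*Proof.* Proper parabolic subsystems of $D_4$ have only type $A$ components. By (4), both $M-t^4m$ and $S-m$ are nonnegative constants.

If $\phi$ has order at most $2$, it is unramified, and (7) gives the assertions. For the bound, note that $M=1+O(t)$ and that the flat $V$ contributes at least $1$.

Otherwise $\phi$ has order $3$, since $\mu_3\subset K$. We have $\operatorname{Aut}D_4=W(F_4)$ and $W(F_4)/E=S_3\times S_3$, where $E=Q_8\circ Q_8$. The first factor receives $\phi$. The second permutes the three frames $4A_1\subset D_4$.

A frame has stabilizer $W(B_4)$, which meets $W(D_4)$ in $H=\{\pm1\}^4\rtimes V_4$. The subgroup $E\subset H$ is the kernel of the product of signs. Comparing $1$ with the number of stable frames gives

$$S(D_4,\phi)=S(H,\phi)-\frac13S(E,(\phi,1))+\frac16\sum_{\phi'\text{ of order }3}S(E,(\phi,\phi')).\tag{12}$$

The last sum has eight terms. In the coordinates of §6, $\phi=\psi_1\psi_2$ and $\phi'=\psi_1\psi_2^{-1}$. So each of these terms is in situation (H2).

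*The eight terms.* Apply (8) and Proposition 9. The range $v\ge3e$ contributes $O_q(t^{7e})$, since $N_v=O_q(q^{5e})$.

For $v<3e$, all units of level $>2v/3$ lie in $\mathcal B$. Their contribution to $N_v$ is independent of $e$ and is $O_q(q^{5v/3})$. It integrates to a constant plus $O_q(t^{7e})$.

For $j\le2v/3$, there are $(q-1)q^{\lfloor v\rfloor-j}$ unit classes of level $j$. All lie in $\mathcal B$ if $v<\min(2j,j+e)$. Otherwise none do, except when $j=e$, where the $q^e$ classes in $-U_K^{>v-e}$ remain.

Put $J(w)=\int_w^\infty q^{\lfloor v\rfloor}d(-t^{4v})$. For integers $w$, we have $J(w)=t^{3w}(1-t^4)/(1-t^3)$. Up to a constant and $O_q(t^{7e})$, the mass is

$$q^{3e}t^{8e}+(q-1)\sum_{0<j<2e}q^j\bigl(J(3j/2)-J(\min(2j,j+e))\bigr).$$

The terms $J(3j/2)$ give a constant plus $O_q(t^{7e})$. Summing the other geometric series shows that the mass is admissible, with coefficient

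$$1-(q-1)\frac{1-t^4}{1-t^3}\left(\frac{t^2}{1-t^2}-\frac{t^5}{1-t^5}\right)=\beta_2.$$

Also $N_v\le q^{(v+1)/2}q^{4v/3+2}$ for all $v$. By (8), the mass is $O(q^{5/2})$.

*The term $S(H,\phi)$.* A class $\alpha\in H^1(K,V_4)$, with $V_4$ twisted by $\phi$, gives a quartic algebra $L_\alpha$. We have $L_0=K\times K_\phi$, where $K_\phi$ is the cubic field of $\phi$.

If $\alpha\neq0$ has level $n$, then $0<n<2e$, and $L_\alpha$ is a totally ramified field with Swan conductor $3n$. Let $w_n$ be $t^{3n}$ times the number of classes of level $n$. By §2.2,

$$w_n=\begin{cases}(1-t^2)t^{2n-1}&\phi\text{ unramified},\ n=1,3,5,\dots,\\(1-t)t^{3n-\lceil n\rceil}&\phi\text{ ramified},\ n=\frac13,\frac53,\frac73,\dots.\end{cases}$$

In both cases $w_{n+2}=t^4w_n$. Thus $S(H,\phi)=4+2\sum_{n<2e}w_n$ is $O(1)$ and admissible, with $[S(H,\phi)]=0$.

*The term $S(E,(\phi,1))$.* As in §4, this is twice the mean over $b\in K^\times/K^{\times2}$ of

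$$\sum_\alpha t^{3\operatorname{level}(\alpha)}\prod_{L\text{ factor of }L_\alpha}\Phi'_L(b),\qquad \Phi'_L(b)=\frac12\sum_\eta t_L^{\operatorname{Sw}\eta}\eta(b).$$

Here $\Phi'_L(b)=2-q_L\Theta_L(b)$ if $v_L(b)$ is even, and $\Phi'_L(b)=0$ otherwise.

By the table in §4, the term $\alpha=0$ is admissible, with coefficient

$$2-\kappa\frac{1-t^2}{1-t^5},\qquad \kappa=\begin{cases}1+t^3&\phi\text{ unramified},\\t+t^2&\phi\text{ ramified}.\end{cases}\tag{13}$$

Now let $\alpha$ have level $n>0$, put $L=L_\alpha$, and let $b$ have depth $\lambda<2e$. The character of $K(\sqrt b)$ has Swan conductor $\mu=2e-\lambda$. The permutation representation of $L$ is $1\oplus\tau$, with $\tau$ irreducible and nonscalar on $G^n$. So the restriction of this character to $G_L$ has Swan conductor $\mu+3\max(0,\mu-n)$.

The depth of $b$ in $L$ is therefore $8e-\mu$ if $\mu\le n$, and $4\lambda+3n$ otherwise. Let $\mu_0$ be the least odd integer greater than $n$. Summing over depths, the mean of $q\Theta_L$ on the units of $K$ is

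$$\frac{1-t^2}{1-t^5}t^{3(n+1)/2}+c(n)t^{5e},\qquad c(n)=t^{1-\mu_0}-\frac{1-t^2}{1-t^5}t^{4+(3n-5\mu_0)/2}.$$

On uniformizers, $q\Theta_L=(1+t)t^{(3n-1)/2}$.

Since $w_n=O_q(t^{2n})$ and $c(n)=O_q(t^{-n})$, the sum over $\alpha\ne0$ is admissible. Its coefficient is $-\sum_nw_nc(n)$, where the sum now extends over all $n$ in the lists above. Replacing $n$ by $n+2$ multiplies a term by $t^2$. So

$$\sum_nw_nc(n)=\frac{t(1-t^3)}{1-t^5}\quad\text{or}\quad1-\frac{2t^2(1-t)}{1-t^5}$$

for unramified or ramified $\phi$ respectively. Subtracting from (13) gives $\beta_2$ in both cases.

Now (12) gives $[m(D_4,\phi)]=(\frac86-\frac13)\beta_2=\beta_2$. The bound follows from $m\le S$. ∎

For $F_4$, compare $1$ with the number of fixed points on $W(F_4)/W(B_4)$:

$$M(F_4)=M(B_4)-\frac13M(D_4)+\frac16\sum_{\phi\text{ of order }3}M(D_4,\phi).$$

Since $M(B_4)$ is constant, $[M(F_4)]=t^4\beta_2\neq0$. This settles $F_4$.

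### 8.2. Negligible terms

The Kummer tower is used below in a way similar to Abrashkin [Ab].

**Lemma 12.** *Let a finite group $\Gamma$ act on $V$, and let $P$ be a normal $2$-subgroup. Suppose every nontrivial subgroup $A\subseteq P$ satisfies*

$$\operatorname{codim}V^A\ge3+\tfrac12\log_2|A|.$$

*If $w(\rho)$ depends only on $q$, $\rho(G_K)$ and $\rho(I)$, then*

$$\sum_{P_\rho\subseteq P}w(\rho)t^{\operatorname{Sw}\rho}=\text{constant}+o(t^{5e}).$$

*Proof.* We may restrict to surjective $\rho$ with $P_\rho=P$. We claim that the number of such $\rho$ with a prescribed filtration $A_u=\rho(G^u)$, $u>0$, is

$$O_q\bigl(q^{\frac12\int\log_2|A_u|\,du}\bigr).$$

Induct on $|P|$, the case $P=1$ being clear. Choose a minimal normal subgroup $N$ of $\Gamma$ inside $P$. It is elementary abelian and central in $P$. The group $A_u\cap N$ equals $N$ up to some $u_0$ and is trivial afterwards. So two such maps that agree modulo $N$ differ by a cocycle of level at most $u_0$. The claim follows from (3).

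The jumps lie in $|\Gamma|^{-1}\mathbb Z$, so the number of filtrations with last jump $v$ grows at most polynomially in $v$. Each contributes $O_q(t^{3v})$. The maps with last jump at least $2e$ therefore contribute $o(t^{5e})$. The same estimate holds over $K'=\mathbb F_q((T))$.

Let $K_\infty=\bigcup_n K(\pi^{1/2^n})$. Its Herbrand function $\psi$ is the identity on $[0,2e]$. The field of norms identifies $G_{K_\infty}$ with $G_{K'}$, and $G_{K_\infty}\cap G_K^u$ with $G_{K'}^{\psi(u)}$ [Wi, §3]. Hence $G_K/G_K^{2e}\cong G_{K'}/G_{K'}^{2e}$ as filtered groups. So our sum differs by $o(t^{5e})$ from the convergent sum over $K'$. ∎

### 8.3. Types $E_6,E_7,E_8$

We prove the following by induction on the rank.

> $(*)$ If $R$ has type $D$ or $E$ and rank $5\le n\le8$, and $\phi$ is tame, then $m(R,\phi)$ is admissible and $t^n[m(R,\phi)]=O(t^5)$.

Such a $\phi$ is unramified. First consider the flats $X\ne0$ in (4). Each $R_X$ has at most one component not of type $A$. By (1) and (2), $m(R_X,\theta)$ is $0$, $1$, or the mass of that component.

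The flats of type $D_4$ form one orbit. Their unramified $\theta$ have total weight $1$, and their ramified $\theta$ carry an extra factor $t$. Every other flat with a nonconstant contribution has codimension at least $5$. By Proposition 11 and induction,

$$\text{the flats }X\ne0\text{ contribute an admissible function with coefficient }t^4+O(t^5).\tag{14}$$

For $D_n$, formula (7) gives $[M(D_n,\phi)]=t^4+O(t^5)$. Subtracting (14) proves $(*)$.

For $E_6$ we have $m=0$, because the parabolic subgroup $W(D_5)$ has odd index.

For $E_7$ and $E_8$, use the symplectic spaces $\bar\Lambda=\Lambda/2\Lambda^*$ and $\bar\Lambda=\Lambda/2\Lambda$ respectively. In both cases the action of $W$ has kernel $\{\pm1\}$. Pairs of opposite roots correspond to the $63$ nonzero vectors for $E_7$, and to the $120$ nonsingular vectors for $E_8$.

Apply Lemma 3. The correction from the maps with $P_\rho=\{\pm1\}$ is covered by Lemma 12. What remains is a linear combination of masses $m(C_U,\theta)$. Here $U\ne0$ is totally isotropic, $C_U$ is its pointwise stabilizer, and $\theta:G_K\to\operatorname{Stab}(U)/C_U$ is tame. The number of terms and their coefficients are bounded independently of $q$. Each coefficient depends only on $U$ and the image of $\theta$.

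Suppose $U$ contains the class of a root. Then $U$ is spanned by such classes, and the corresponding root lines are mutually orthogonal. So $C_U=W(kA_1+R')$, where $R'$ is the proper parabolic subsystem orthogonal to them. Formulas (1) and (2), Proposition 11 and induction give the required estimate.

Otherwise $W=W(E_8)$ and $U$ is totally singular, of dimension $d\le4$. The standard description of the parabolic subgroups of $W/\{\pm1\}=\mathrm O_8^+(\mathbb F_2)$ (see [At]) gives:

| $d$ | roots in $U^\perp$ | $C_U$ |
|---|---|---|
| 1 | $D_8$ | $W(D_8)$ |
| 2 | $2D_4$ | $W(2D_4).2$, exchanging the components |
| 3 | $8A_1$ | $W(8A_1).C_2^3$, permuting the components regularly |
| 4 | none | extraspecial of order $2^7$, irreducible on $V$ |

The case $d=1$ has already been treated.

For $d=2$, sort by the homomorphism modulo $W(2D_4)$. If it preserves both components, (1) gives a product of two tame twists of $m(D_4)$. By Proposition 11, this is admissible with coefficient $O(q^3)$.

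If it exchanges the components through a quadratic field $L$, then (1) gives $t^{4\operatorname{Sw}(L/K)}m_L(D_4,\phi')$ with $\phi'$ tame. Since $t_L^{e_L}=t^{2e}$, the second factor is its constant term plus $O_q(t^{8e})$. Lemma 12, for $C_2$ acting on four copies of its regular representation, shows that these terms sum to a constant plus $o(t^{5e})$.

For $d=3$, formulas (1) and (2) reduce the sum to one in which $P=C_2^3$ acts by its regular representation. A subgroup of order $2^r>1$ has fixed space of codimension $8-2^{3-r}\ge3+r/2$. So Lemma 12 applies.

For $d=4$, apply Lemma 12 to $C_U$ itself. A subgroup containing $-1$ has fixed space of codimension $8\ge3+7/2$. In any other subgroup, all nontrivial elements have trace zero, so the preceding estimate holds.

This proves $(*)$. Combining it with (14) gives

$$[M(K,E_n)]=t^4+O(t^5)\qquad(n=6,7,8).$$

This is nonzero for large $q$, which completes the proof of Theorem 1. ∎
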